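\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\rmi}{\mathrm{i}}
\allowdisplaybreaks

\begin{document}

\title{Multivariate stable approximation by thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By thinning a sum of independent random vectors and replacing the deleted part with a stable L\'evy process, we give a short proof of the quantitative multivariate stable central limit theorem of Chen, Nourdin, Xu and Yang, for all $\al\in(0,2)$ at once. The only analytic input is an elementary smoothing lemma, which also yields their regularity estimates for Stein's equation. No pointwise heat kernel bound is used. As a result, the spectral measure needs neither symmetry nor a dimension condition, and the test functions need no extra decay when $\al\le 1/2$.
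\end{abstract}

\section{Introduction}

The subject of this paper is the distance from a sum of independent random vectors to a strictly stable law on $\RR^d$. Fix $\al\in(0,2)$ and a probability measure $\nu$ on $\Sph$, the \emph{spectral measure}, with $\int\theta\,\nu(d\theta)=0$ if $\al=1$. Put
\[
\mu(A)=d_\al\int_{\Sph}\nu(d\theta)\int_0^\infty \mathbf 1_A(r\theta)\frac{dr}{r^{1+\al}},
\qquad d_\al^{-1}=\int_0^\infty\frac{1-\cos r}{r^{1+\al}}\,dr .
\]
The target is the strictly $\al$-stable law $\pi$ with characteristic function
\begin{equation}\label{e:pi}
\widehat\pi(\lambda)=\exp\int_{\RR^d}\big(e^{\rmi\langle\lambda,z\rangle}-1-\rmi k(z)\langle\lambda,z\rangle\big)\mu(dz),
\end{equation}
where $k(z)=1$ if $\al>1$, $k(z)=\mathbf 1_{|z|\le1}$ if $\al=1$, and $k(z)=0$ if $\al<1$; see \cite[Section 14]{S}. The normalization is that of the generator in \cite{CNXY}.

\medskip
Wasserstein(-type) bounds for stable approximation were obtained by Stein's method in dimension one in \cite{Xu,CNX,CNXYZ}, and in higher dimensions by Chen, Nourdin, Xu and Yang \cite{CNXY}. The latter assume that $\nu$ is symmetric and that $\mu$ is a $\gamma$-measure with $\gamma>d-\al$, which gives access to pointwise heat kernel estimates. They solve Stein's equation, estimate the solution, rewrite the generator in terms of gradients, and prove a Taylor-like expansion for each of the ranges $\al>1$, $\al=1$ and $\al<1$. For $\al\le1/2$ they also need a decay estimate, at the cost of a smaller class of test functions.

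Later, Arras \cite{Arras} bounded the Hessian of the Stein solution without pointwise estimates, for all non-degenerate symmetric laws with $\al>1$. Lindeberg's method was applied in dimension one, with smooth test functions, by Chen and Xu \cite{CX}, and total variation was treated under additional assumptions on the summands by Li, Xu and Yang \cite{LXY}. Adrat, Coutin, Decreusefond and Huang \cite{ACDH} use Stein's method on the Poisson space, with truncation and a fractional integration by parts, for real-valued non-integrable summands and H\"older test functions.

\medskip
Our contribution is a short proof of the results of \cite{CNXY}. Let $(Z_t)$ be the L\'evy process with $Z_1\sim\pi$. Up to centering, the method of \cite{CNXY} joins $\pi$ to $\zeta_1+\dots+\zeta_n$ along the Ornstein--Uhlenbeck path $u^{1/\al}\sum_i\zeta_i+Z_{1-u}$, $0\le u\le1$. Differentiating in $u$ produces terms $\langle\zeta_i,\nabla g(x+u^{1/\al}\zeta_i)\rangle$. These are hard to integrate when the tails are heavy, and they do not look like the generator of $Z$. We use instead the path
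\[
\sum_{i=1}^n\varepsilon_i\zeta_i+Z_{1-u},\qquad \varepsilon_1,\dots,\varepsilon_n\ \text{independent Bernoulli}(u).
\]
Differentiating now produces increments $g(x+\zeta_i)-g(x)$, and the generator is an integral of such increments. The two can be subtracted at once, and the term $Z_{1-u}$ supplies the smoothness needed to bound the difference. The Wasserstein bound thus requires no Stein equation, no second form of the generator and no decay estimate.

The ingredients have predecessors. Our path is the image, under summation of the points, of the immigration--death dynamics of Poisson process approximation \cite{Barbour}. In this respect \cite{ACDH} is the closest earlier work. The path can also be seen as a continuous version of Lindeberg's replacement in random order \cite{DZ}, and it is differentiated by the Margulis--Russo formula. Smoothing by separating small and large jumps is a standard device; see \cite{SSW,HMP}. We prove what we need of it, using only the L\'evy--Khintchine formula, It\^o's formula and the invariance of the Schwartz class under the Fourier transform.

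\medskip
Section \ref{s:main} states the smoothing lemma (Lemma \ref{l:smooth}), the regularity estimates (Theorem \ref{t:reg}) and the Wasserstein bounds (Theorem \ref{t:bound} and Corollary \ref{c:bound}). Section \ref{s:reg} deals with Stein's equation. Section \ref{s:bound} proves the Wasserstein bounds and does not depend on Section \ref{s:reg}. Section \ref{s:ex} contains an example, and the lemma is proved in the Appendix.

\section{Preliminaries and statement of the main results}\label{s:main}

\subsection{The stable semigroup}

Write $\|\cdot\|$ for the supremum norm, taken with the operator norm for matrices, and set
\[
P_tg(x)=\EE g(x+Z_t),\qquad \Delta_zg(x)=g(x+z)-g(x),\qquad D_zg=\Delta_zg-k(z)\langle z,\nabla g\rangle .
\]
The generator of $Z$ is $\cL g=\int D_zg\,\mu(dz)$. The change of variables $z\mapsto az$ gives
\begin{equation}\label{e:scale}
Z_t\overset{d}{=}t^{1/\al}Z_1,\qquad \cL[g(a\,\cdot)]=a^\al(\cL g)(a\,\cdot),\qquad t,a>0 .
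\end{equation}
When $\al=1$ this uses $\int\theta\,\nu(d\theta)=0$.

\subsection{Probability metric}

Throughout, $\beta=1$ if $\al>1$, and $\beta$ is any fixed number in $(0,\al)$ if $\al\le1$. Let $\cH_\beta$ be the class of functions $h$ with $|h(x)-h(y)|\le|x-y|\wedge|x-y|^\beta$, and let
\[
d_{W_\beta}(X,\pi)=\sup_{h\in\cH_\beta}|\EE h(X)-\pi(h)| .
\]
For $\al>1$ this is the usual Wasserstein distance. Constants $C$ depend only on $\al,\beta,d,\nu$. We use two non-decreasing moduli, which vanish at $0$, equal $1$ on $[1,\infty)$, and are given for $0<r\le1$ by
\[
\omega(r)=r(1-\log r),\qquad
\rho(r)=\begin{cases} r,&\al>1,\\ \omega(r),&\al=1,\\ r^\al,&\al<1.\end{cases}
\]
Note that $\omega(r)\le C_\eta r^\eta$ for all $r>0$ and $\eta\in(0,1)$.

\subsection{Spectral measures}

Except where we say otherwise, we assume that \emph{the support of $\nu$ spans $\RR^d$}. This is necessary for $\pi$ to have a density, so it is part of the hypotheses of \cite{CNXY}. We impose no other condition. For $\tau\ge0$ let $[g]_\tau=\sup_{y\ne0}|y|^{-\tau}\|\Delta_yg\|$.

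\begin{lemma}[Smoothing]\label{l:smooth}
The vector $Z_1$ has a density and $\EE|Z_1|^\beta<\infty$.

\smallskip\noindent
{\rm(a)} Let $\tau\in\{0,\beta\}$ and let $g$ be a Borel function with $[g]_\tau<\infty$. For $t>0$ the function $P_tg$ is smooth, and
\begin{equation}\label{e:smooth}
\|\nabla^jP_tg\|\le Ct^{(\tau-j)/\al}[g]_\tau\quad(j=1,2),\qquad \|\cL P_tg\|\le Ct^{\tau/\al-1}[g]_\tau .
\end{equation}
Moreover, $(t,x)\mapsto P_tg(x)$ is $C^1$ on $(0,\infty)\times\RR^d$, with $\partial_tP_tg=\cL P_tg$.

\smallskip\noindent
{\rm(b)} Let $h\in\cH_\beta$ and $h_t=P_th$. Then $h_t\in\cH_\beta$ and
\begin{equation}\label{e:cont}
|h_t(x)-h_s(y)|\le|x-y|+C|t^{1/\al}-s^{1/\al}|^\beta,\qquad s,t\ge0 .
\end{equation}
For $t>0$ we have $\|\nabla h_t\|\le1$ and, whenever $|y|\le r$,
\begin{equation}\label{e:incr}
\|\Delta_y\nabla h_t\|\le Ca_t(r),\qquad \|\Delta_y\cL h_t\|\le Cb_t(r),
\end{equation}
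where $a_t(r)=1\wedge(rt^{-1/\al})$ and $b_t(r)=t^{-1}(r\wedge t^{\beta/\al})$. These functions satisfy
\begin{equation}\label{e:int}
\int_0^1a_t(r)\,dt\le C\rho(r),\qquad \int_0^1b_t(r)\,dt=\frac\al\beta\,\omega(r).
\end{equation}
\end{lemma}

\subsection{Solving Stein's equation}

The Ornstein--Uhlenbeck type process with generator $\cA g(x)=\cL g(x)-\al^{-1}\langle x,\nabla g(x)\rangle$, started at $x$, is distributed at time $t$ as $e^{-t/\al}x+Z_{1-e^{-t}}$. After the substitution $u=e^{-t}$, the function studied in \cite{CNXY} becomes
\begin{equation}\label{e:f}
f(x)=-\int_0^1\big(F_u(x)-\pi(h)\big)\frac{du}{u},\qquad F_u(x)=h_{1-u}(u^{1/\al}x).
\end{equation}

\begin{proposition}[Solution to Stein's equation]\label{p:sol}
For $h\in\cH_\beta$, the functions $f$ and $\cA f$ are well defined, and $\cA f=h-\pi(h)$.
\end{proposition}

\subsection{Main results}

\begin{theorem}[Regularity estimates for the solution]\label{t:reg}
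Let $h\in\cH_\beta$. Then $f\in C^1$ and, for all $x,y\in\RR^d$,
\begin{gather}
\|\nabla f\|\le\al,\qquad \|\Delta_yf\|\le\frac\al\beta\big(|y|\wedge|y|^\beta\big),\qquad \|\Delta_y\nabla f\|\le C\rho(|y|),\label{e:reg1}\\
\|\cL f\|\le C,\qquad \|\Delta_y\cL f\|\le C\omega(|y|),\qquad |\langle x,\nabla f(x)\rangle|\le C(1+|x|^\beta).\label{e:reg2}
\end{gather}
If $\al>1$, then $f\in C^2$ and $\|\nabla^2f\|\le C$.
\end{theorem}

\begin{proposition}\label{p:decay}
Let $\al\le1$, and let $h\in\cH_\beta$ satisfy $|\nabla h(x)|\le|x|^{\beta-1}$ almost everywhere. Then $|\nabla f(x)|\le C(1\wedge|x|^{\beta-1})$.
\end{proposition}

Theorem \ref{t:reg} contains \cite[Theorem 3]{CNXY}. The H\"older estimates for $\cL f$ stated there follow from $\omega(r)\le C_\eta r^\eta$, with $\eta=2-\al$ when $\al>1$. Proposition \ref{p:decay} contains \cite[Proposition 4]{CNXY}, which has $\max\{\beta,d-\gamma\}$ in place of $\beta$ in the conclusion. We include it for completeness and do not use it.

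\medskip
We turn to the limit theorem. Let $\zeta_1,\dots,\zeta_n$ be independent random vectors with $\EE|\zeta_i|^\beta<\infty$, and set
\[
c_i=\EE[k(\zeta_i)\zeta_i],\qquad S_n=\sum_{i=1}^n(\zeta_i-c_i),\qquad
\sigma_i=\PP(\zeta_i\in\cdot)-\frac1n\mu\quad\text{on }\RR^d\setminus\{0\}.
\]
We write $|\sigma_i|$ for the variation of $\sigma_i$, a $\sigma$-finite measure.

\begin{theorem}[Wasserstein bounds]\label{t:bound}
For every $\al\in(0,2)$,
\[
d_{W_\beta}(S_n,\pi)\le C\sum_{i=1}^n\Big\{\frac1n\EE\,\omega(|\zeta_i|)+\int_{|z|\le1}|z|\rho(|z|)\,|\sigma_i|(dz)+\int_{|z|>1}|z|^\beta\,|\sigma_i|(dz)+R_i\Big\},
\]
where $R_i=|c_i|\,\EE\rho(|\zeta_i|)$ if $\al\ge1$, and $R_i=\big|\int_{|z|\le1}z\,\sigma_i(dz)\big|$ if $\al<1$.
\end{theorem}

In \cite{CNXY} the summands have a product form. Put $N=(\al n/d_\al)^{1/\al}$, which is $l_n^{1/\al}$ in the notation of that paper. Suppose that $N\zeta_i=\xi_i\theta_i$, where $\theta_i\sim\nu$ and $\xi_i>0$ is independent of $\theta_i$ and has density $p_i$. Let
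\[
\delta_i(r)=\al r^{-1-\al}-p_i(r),\qquad \bar\theta=\int_{\Sph}\theta\,\nu(d\theta).
\]

\begin{corollary}\label{c:bound}
Let the summands have this form, where the support of $\nu$ need not span $\RR^d$. If $\al\le1$, assume that $p_i$ is non-increasing on $[N,\infty)$, and put
\[
T_i=n^{-1}\int_N^\infty p_i(r)\,dr+n^{-\beta/\al}\int_N^\infty r^\beta\big|d[r\delta_i(r)]\big| .
\]
Then $d_{W_\beta}(S_n,\pi)\le C\sum_{i=1}^nB_i$, with $B_i$ as follows.
\begin{itemize}
\item[(1)] When $\al\in(1,2)$,
\[
B_i=n^{-\frac2\al}\Big(\EE\xi_i^{2-\al}+(\EE\xi_i)^2+\int_0^Nr^2|\delta_i(r)|\,dr\Big)+n^{-\frac1\al}\int_N^\infty r|\delta_i(r)|\,dr .
\]
\item[(2)] When $\al=1$,
\[
B_i=n^{-2}\int_0^N\Big(1-\log\frac rN\Big)\big(rp_i(r)+r^2|\delta_i(r)|\big)\,dr+T_i .
\]
\item[(3)] When $\al\in(0,1)$,
\[
B_i=n^{-\frac{3\al+1}{2\al}}\int_0^Nr^{\frac{1+\al}2}p_i(r)\,dr+n^{-\frac{1+\al}\al}\int_0^Nr^{1+\al}|\delta_i(r)|\,dr
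+n^{-\frac1\al}|\bar\theta|\,\Big|\int_0^Nr\delta_i(r)\,dr\Big|+T_i .
\]
\end{itemize}
\end{corollary}

\begin{remark}
These are, term by term, the bounds of \cite[Theorem 5]{CNXY}. Item (3) covers both cases (3) and (4) of that theorem. In case (4), where $\al\le1/2$, the supremum in \cite{CNXY} runs only over those $h\in\cH_\beta$ with $|\nabla h(x)|\le(1+|x|^{1-\beta})^{-1}$. Here it runs over all of $\cH_\beta$.
\end{remark}

\section{Proof of Theorem \ref{t:reg} and Propositions \ref{p:sol} and \ref{p:decay}}\label{s:reg}

\begin{proof}[Proof of \eqref{e:reg1} and of the Hessian bound]
Since $\pi(h)=h_1(0)$, \eqref{e:cont} gives $|F_u(x)-\pi(h)|\le u^{1/\al}|x|+Cu^\beta$, so the integral \eqref{e:f} converges. By Lemma \ref{l:smooth}(b),
\begin{gather}
\int_0^1\|\nabla F_u\|\frac{du}u\le\int_0^1u^{\frac1\al-1}du=\al,\qquad
\int_0^1\|\Delta_yF_u\|\frac{du}u\le\big(|y|\wedge|y|^\beta\big)\int_0^1u^{\frac\beta\al-1}du,\label{e:F1}\\
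\int_0^1\|\Delta_y\nabla F_u\|\frac{du}u\le C\int_0^1u^{\frac1\al-1}a_{1-u}(u^{1/\al}|y|)\,du\le C\rho(|y|).\label{e:F2}
\end{gather}
For the last inequality, if $\al\le1$, bound both powers of $u$ by $1$ and use \eqref{e:int}. If $\al>1$, the integral is at most $\al$, and also at most $|y|\int_0^1(1-u)^{-1/\al}du$. Thus we may differentiate \eqref{e:f} under the integral sign, and \eqref{e:reg1} follows. If $\al>1$, then \eqref{e:smooth} with $\tau=1$ gives $\|\nabla^2F_u\|\le Cu^{2/\al}(1-u)^{-1/\al}$. This is integrable against $du/u$, so $f\in C^2$ and $\|\nabla^2f\|\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sol} and \eqref{e:reg2}]
By \eqref{e:F1} and \eqref{e:F2}, the integral $\int_0^1\|D_zF_u\|\,du/u$ is at most $C|z|^\beta$ for $|z|>1$. For $|z|\le1$ it is at most $C|z|\rho(|z|)$ if $\al\ge1$, and at most $\al|z|$ if $\al<1$. These bounds are $\mu$-integrable, so Fubini's theorem and \eqref{e:scale} give
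\begin{equation}\label{e:Lf}
\cL f(x)=-\int_0^1\cL F_u(x)\frac{du}u=-\int_0^1(\cL h_{1-u})(u^{1/\al}x)\,du .
\end{equation}
By Lemma \ref{l:smooth}(a) and the chain rule, $\partial_uF_u=-u^{-1}\cA F_u$ for $0<u<1$. Integrating, and using \eqref{e:cont} at the endpoints, we get $\cA f=F_1-F_0=h-\pi(h)$.

The first bound in \eqref{e:reg2} follows from \eqref{e:Lf} and $\|\cL h_t\|\le Ct^{\beta/\al-1}$. The second follows from \eqref{e:Lf}, \eqref{e:incr} and \eqref{e:int}. The third follows from the first, since $\langle x,\nabla f(x)\rangle=\al\big(\cL f(x)-h(x)+\pi(h)\big)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:decay}]
Apply Lemma \ref{l:smooth}(a) with $\tau=0$ to the indicator of the unit ball. It shows that $t\mapsto\PP(|Z_1|\le t^{-1/\al})$ is $C^1$, with derivative at most $C/t$ in absolute value. Hence $|Z_1|$ has a density bounded by $C/r$. By scaling, so does every $|Z_t|$, with the same $C$. As $Z_t$ has a density, $\nabla h_t=P_t\nabla h$, and so for $y\ne0$,
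\[
|\nabla h_t(y)|\le\EE\big||Z_t|-|y|\big|^{\beta-1}\le\Big(\frac{|y|}2\Big)^{\beta-1}+C\int_{|y|/2}^{3|y|/2}\big|r-|y|\big|^{\beta-1}\frac{dr}r\le C|y|^{\beta-1}.
\]
Therefore $|\nabla F_u(x)|\le Cu^{\beta/\al}|x|^{\beta-1}$. Integrate against $du/u$ and recall that $\|\nabla f\|\le\al$.
\end{proof}

\section{Proof of Theorem \ref{t:bound} and Corollary \ref{c:bound}}\label{s:bound}

\subsection{Proof of Theorem \ref{t:bound}}

Fix $h\in\cH_\beta$. For $u\in[0,1]$, let $\varepsilon_1,\dots,\varepsilon_n$ be independent Bernoulli$(u)$ variables, independent of the summands, and set
\[
V=\sum_{j=1}^n(\varepsilon_j\zeta_j-uc_j),\qquad V_i=V-\varepsilon_i\zeta_i,\qquad \Phi(u)=\EE h_{1-u}(V).
\]
Then $\Phi(0)=\pi(h)$ and $\Phi(1)=\EE h(S_n)$. Explicitly,
\[
\Phi(u)=\sum_{A\subset\{1,\dots,n\}}u^{|A|}(1-u)^{n-|A|}\;\EE h_{1-u}\Big(\sum_{j\in A}\zeta_j-u\sum_{j=1}^nc_j\Big).
\]
By \eqref{e:cont}, $\Phi$ is continuous on $[0,1]$. By Lemma \ref{l:smooth}(a) it is $C^1$ on $(0,1)$, because $\nabla h_t$ and $\cL h_t$ are bounded locally uniformly in $t>0$.

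Fix $u\in(0,1)$ and write $t=1-u$ and $g=h_t$. The variable $u$ occurs in the weights, in the centering and in the time index. The weight of $A$ is a product of $n$ factors, and differentiating the $i$-th factor gives the value at $\varepsilon_i=1$ minus the value at $\varepsilon_i=0$. Hence
\begin{equation}\label{e:der}
\Phi'(u)=\sum_{i=1}^n\EE\Big[g(V_i+\zeta_i)-g(V_i)-\langle c_i,\nabla g(V)\rangle-\frac1n\cL g(V)\Big].
\end{equation}
By the definitions of $c_i$ and $\sigma_i$, for every $x\in\RR^d$,
\[
\EE g(x+\zeta_i)-g(x)=\int D_zg(x)\,\sigma_i(dz)+\frac1n\cL g(x)+\langle c_i,\nabla g(x)\rangle .
\]
Since $V_i$ is independent of $\zeta_i$, we may use this in \eqref{e:der} with $x=V_i$:
\begin{equation}\label{e:key}
\Phi'(u)=\sum_{i=1}^n\EE\Big[\int D_zg(V_i)\,\sigma_i(dz)+\frac1n\big(\cL g(V_i)-\cL g(V)\big)+\langle c_i,\nabla g(V_i)-\nabla g(V)\rangle\Big].
\end{equation}

As $|V-V_i|\le|\zeta_i|$, by \eqref{e:incr} the last two terms in the bracket are bounded in absolute value by $Cn^{-1}b_t(|\zeta_i|)$ and $C|c_i|a_t(|\zeta_i|)$. Consider the first term. If $|z|>1$, then $\|D_zg\|\le2|z|^\beta$, because $g\in\cH_\beta$ and $k(z)\ne0$ only when $\beta=1$. If $|z|\le1$, then
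\[
D_zg=\int_0^1\langle z,\Delta_{sz}\nabla g\rangle\,ds+\mathbf 1_{\al<1}\langle z,\nabla g\rangle ,
\]
and the integral is bounded by $C|z|a_t(|z|)$. Using $\|\nabla g\|\le1$, we obtain
\begin{align*}
|\Phi'(1-t)|\le C\sum_{i=1}^n\Big\{&\int_{|z|\le1}|z|a_t(|z|)\,|\sigma_i|(dz)+\int_{|z|>1}|z|^\beta\,|\sigma_i|(dz)\\
&+\mathbf 1_{\al<1}\Big|\int_{|z|\le1}z\,\sigma_i(dz)\Big|+\frac1n\EE b_t(|\zeta_i|)+|c_i|\,\EE a_t(|\zeta_i|)\Big\}.
\end{align*}
Integrate over $t\in(0,1)$ by means of \eqref{e:int}, and note that $c_i=0$ when $\al<1$. This proves the theorem. \qed

\subsection{Proof of Corollary \ref{c:bound}}

Both $S_n$ and $Z_1$ take values in the linear span of the support of $\nu$. After restricting the test functions to that subspace, we may apply Theorem \ref{t:bound}.

Since $\al N^{-\al}=d_\al/n$, the measure $\mu/n$ is the image of $\al r^{-1-\al}dr\,\nu(d\theta)$ under $(r,\theta)\mapsto r\theta/N$. So $\sigma_i$ is the image of $-\delta_i(r)\,dr\,\nu(d\theta)$, and the first three terms in Theorem \ref{t:bound} equal
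\[
\frac1n\int_0^N\omega\Big(\frac rN\Big)p_i(r)\,dr+\frac1n\int_N^\infty p_i(r)\,dr+\int_0^N\frac rN\,\rho\Big(\frac rN\Big)|\delta_i(r)|\,dr+N^{-\beta}\int_N^\infty r^\beta|\delta_i(r)|\,dr .
\]
The remaining term satisfies
\[
R_i\le N^{-2}(\EE\xi_i)^2\ \ (\al>1),\qquad R_i=0\ \ (\al=1),\qquad R_i=\frac{|\bar\theta|}{N}\Big|\int_0^Nr\delta_i(r)\,dr\Big|\ \ (\al<1),
\]
where for $\al=1$ we used that $\bar\theta=0$ forces $c_i=0$. Recall that $N$ is a constant multiple of $n^{1/\al}$. Item (1) now follows from $\omega(r)\le Cr^{2-\al}$.

Let $\al\le1$. As $p_i$ is integrable and eventually non-increasing, $r\delta_i(r)\to0$ as $r\to\infty$. Therefore
\[
\int_N^\infty r^\beta|\delta_i(r)|\,dr\le\int_N^\infty r^{\beta-1}\int_r^\infty\big|d[s\delta_i(s)]\big|\,dr\le\frac1\beta\int_N^\infty s^\beta\big|d[s\delta_i(s)]\big| .
\]
This gives (2). Together with $\omega(r)\le Cr^{(1+\al)/2}$, it gives (3). \qed

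\section{Example: $\nu$-Paretian distribution}\label{s:ex}

Following Davydov and Nagaev \cite{DN}, take $p_i(r)=\al r^{-1-\al}\mathbf 1_{r\ge1}$. Then $\delta_i(r)=\al r^{-1-\al}\mathbf 1_{r<1}$. Let $n\ge2$ be large enough that $N\ge1$, so that all tail integrals involving $\delta_i$ vanish.

For $\al>1$, the three remaining terms of $B_i$ are $O(n^{-2/\al})$. For $\al\le1$ we have $T_i=n^{-1}N^{-\al}=O(n^{-2})$. If $\al=1$, the integral in (2) is $O((\log n)^2)$. If $\al<1$, the three integrals in (3) are $O(N^{(1-\al)/2})$, $\al$ and $\al/(1-\al)$. Hence, for every spectral measure $\nu$ (centered if $\al=1$),
\[
d_{W_\beta}(S_n,\pi)\le C\begin{cases}
n^{1-2/\al},&\al\in(1,2),\\
n^{-1}(\log n)^2,&\al=1,\\
n^{-1}+|\bar\theta|\,n^{1-1/\al},&\al\in(0,1).
\end{cases}
\]
These are the rates found in \cite{CNXY}.

\appendix
\section{Proof of Lemma \ref{l:smooth}}

\emph{Small and large jumps.} By \eqref{e:pi}, $Z_1\overset d=Y+Y'$ with $Y$ and $Y'$ independent. Here $Y'$ is a constant plus a compound Poisson vector with L\'evy measure $\mathbf 1_{|z|>1}\mu(dz)$, and $Y$ has characteristic function $e^{\psi}$, where
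\[
\psi(\lambda)=\int_{|z|\le1}\big(e^{\rmi\langle\lambda,z\rangle}-1-\rmi\langle\lambda,z\rangle\big)\mu(dz).
\]
Since $\int_{|z|\le1}|z|^2\mu(dz)<\infty$, the function $\psi$ is smooth and each of its derivatives grows at most linearly. Since the support of $\nu$ spans $\RR^d$, there is $\kappa>0$ such that
\[
-\operatorname{Re}\psi(\lambda)\ge\int_{\Sph}|\langle\lambda,\theta\rangle|^\al\nu(d\theta)-2\mu(|z|>1)\ge\kappa|\lambda|^\al-C .
\]
So $e^\psi$ is a Schwartz function, and $Y$ has a Schwartz density $q$. Also $\EE|Y'|^\beta\le C+\int_{|z|>1}|z|^\beta\mu(dz)<\infty$, by subadditivity of $r\mapsto r^\beta$. Thus $Z_1$ has a density and $\EE|Z_1|^\beta<\infty$.

\medskip\noindent
\emph{Proof of {\rm(a)}.} By \eqref{e:scale} and $[g(a\,\cdot)]_\tau=a^\tau[g]_\tau$, it suffices to prove \eqref{e:smooth} for $t=1$. Let $G(x)=\EE g(x+Y')$, so that $[G]_\tau\le[g]_\tau$ and $P_1g(x)=\int G(w)q(w-x)\,dw$. Then $P_1g$ is smooth. Because $\int\nabla^jq=0$,
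\[
\nabla^jP_1g(x)=(-1)^j\int\big(G(x+y)-G(x)\big)\nabla^jq(y)\,dy,
\]
which gives $\|\nabla^jP_1g\|\le C[g]_\tau$.

Next, if $F\in C^2$ and $M=\|\nabla F\|+\|\nabla^2F\|+[F]_\tau<\infty$, then Taylor's formula gives
\begin{equation}\label{e:dom}
\|D_zF\|\le M\begin{cases}|z|^2+\mathbf 1_{\al<1}|z|,&|z|\le1,\\ |z|^\tau+\mathbf 1_{\al>1}|z|,&|z|>1.\end{cases}
\end{equation}
The right side is $\mu$-integrable, as $\tau<\al$. So $\cL F$ is continuous and $\|\cL F\|\le CM$. The choice $F=P_1g$ completes the proof of \eqref{e:smooth}.

Finally, take $F=P_sg$ with $s>0$. By It\^o's formula \cite[Chapter 4]{A},
\[
F(x+Z_t)-F(x)-\int_0^t\cL F(x+Z_v)\,dv
\]
is the integral of $\Delta_zF(x+Z_{v-})$ against the compensated jump measure of $Z$. It has mean zero, because $\|\Delta_zF\|$ is in $L^2(\mu)$ on $\{|z|\le1\}$ and in $L^1(\mu)$ on $\{|z|>1\}$. Hence $P_tF-F=\int_0^tP_v\cL F\,dv$. Now $\nabla P_tF=P_t\nabla F$ and, by \eqref{e:dom} and Fubini's theorem, $\cL P_tF=P_t\cL F$. Both are continuous in $(t,x)$, by \eqref{e:scale} and bounded convergence. Since $P_tF=P_{s+t}g$ and $s>0$ is arbitrary, (a) is proved.

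\medskip\noindent
\emph{Proof of {\rm(b)}.} The class $\cH_\beta$ is preserved by averaging translates, so $h_t\in\cH_\beta$ and $\|\nabla h_t\|\le1$. Inequality \eqref{e:cont} follows from $h_t(x)=\EE h(x+t^{1/\al}Z_1)$ and $\EE|Z_1|^\beta<\infty$.

The operator $\Delta_y$ commutes with $P_t$, $\nabla$ and $\cL$, and $[\Delta_yh]_0\le2|y|$. So \eqref{e:smooth}, with $g=\Delta_yh$ and $\tau=0$, gives
\[
\|\Delta_y\nabla h_t\|\le C|y|t^{-1/\al},\qquad \|\Delta_y\cL h_t\|\le C|y|t^{-1}.
\]
On the other hand, $\|\nabla h_t\|\le1$, and $\|\cL h_t\|\le Ct^{\beta/\al-1}$ by \eqref{e:smooth} with $g=h$ and $\tau=\beta$. Taking the smaller bound in each case yields \eqref{e:incr}.

The first integral in \eqref{e:int} is at most $1$. For $r\le1$ it equals $r^\al+r\int_{r^\al}^1t^{-1/\al}dt$, which is at most $C\rho(r)$. After the substitution $s=t^{\beta/\al}$, the second integral becomes $\frac\al\beta\int_0^1(r\wedge s)\frac{ds}s=\frac\al\beta\,\omega(r)$. \qed

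\begin{thebibliography}{99}

\bibitem{ACDH} H. Adrat, L. Coutin, L. Decreusefond and L. Huang, Additive LePage representation and consequences, arXiv:2612.05663.

\bibitem{A} D. Applebaum, \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed., Cambridge University Press, 2009.

\bibitem{Arras} B. Arras, Some notes on quantitative generalized CLTs with self-decomposable limiting laws by spectral methods, arXiv:2305.14995.

\bibitem{Barbour} A. D. Barbour, Stein's method and Poisson process convergence, \emph{J. Appl. Probab.} 25A (1988), 175--184.

\bibitem{CNX} P. Chen, I. Nourdin and L. Xu, Stein's method for asymmetric $\al$-stable distributions, with application to the stable CLT, arXiv:1808.02405.

\bibitem{CNXY} P. Chen, I. Nourdin, L. Xu and X. Yang, Multivariate stable approximation by Stein's method, arXiv:1911.12917.

\bibitem{CNXYZ} P. Chen, I. Nourdin, L. Xu, X. Yang and R. Zhang, Non-integrable stable approximation by Stein's method, arXiv:1903.12315.

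\bibitem{CX} P. Chen and L. Xu, Approximation to stable law by the Lindeberg principle, arXiv:1809.10864.

\bibitem{DN} Yu. Davydov and A. V. Nagaev, On two approaches to approximation of multidimensional stable laws, \emph{J. Multivariate Anal.} 82 (2002), 210--239.

\bibitem{DZ} H. Deng and C.-H. Zhang, Beyond Gaussian approximation: bootstrap for maxima of sums of independent random vectors, \emph{Ann. Statist.} 48 (2020), 3643--3671.

\bibitem{HMP} L. Huang, S. Menozzi and E. Priola, $L^p$ estimates for degenerate non-local Kolmogorov operators, arXiv:1607.08718.

\bibitem{LXY} X. Li, L. Xu and H. Yang, Stable central limit theorem in total variation distance, arXiv:2312.04001.

\bibitem{S} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{SSW} R. L. Schilling, P. Sztonyk and J. Wang, Coupling property and gradient estimates of L\'evy processes via the symbol, \emph{Bernoulli} 18 (2012), 1128--1149.

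\bibitem{Xu} L. Xu, Approximation of stable law in Wasserstein-1 distance by Stein's method, \emph{Ann. Appl. Probab.} 29 (2019), 458--504.

\end{thebibliography}

\end{document}
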